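# A proof by hand of the Evans–Gannon theorem on subfactors of Izumi type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Gannon classified the solutions of Izumi's equations for the groups of odd order at most 9 and identified their modular data. We prove their theorem without machine computation, special functions, or lifting from finite fields. Only the quadratic equations are solved. The cubic equations follow from them by a maximum principle, and the modular data follow from a dimension count.

## 1. Introduction

Let $K$ be an abelian group of odd order $\nu$. Put $\mu=\nu^2+4$ and $d=(\nu+\sqrt\mu)/2$, so that $d^2=\nu d+1$. Write $[\,\cdot\,]$ for the indicator of a condition. Let $\mathcal A(K)$ be the set of complex matrices $(A_{g,h})_{g,h\in K}$ satisfying

$$A_{g,h}=\overline{A_{h,g}}=A_{-h,g-h},\qquad A_{g,0}=[g=0]-\tfrac1{d-1},\tag{I1}$$

$$\sum_m A_{g+m,h}\overline{A_{m,h}}=[g=0]-[h=0]/d,\tag{I2}$$

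$$\sum_m A_{m,g+h}\overline{A_{m+k,g}A_{m+l,h}}=A_{g+l,k}A_{h+k,l}-[g=h=0]/d.\tag{I3}$$

Two matrices are *equivalent* if they lie in the same $\operatorname{Aut}(K)$-orbit.

Izumi [I, §7] attaches a subfactor of index $d+1$ to each $A\in\mathcal A(K)$. The double of its even part has simple objects $0,\mathfrak b,\mathfrak a_i,\mathfrak c_{h,j}$ and $\mathfrak d_l$, where $1\le l\le(\mu-1)/2$. All entries of its modular data outside the $\mathfrak d$-block are known and independent of $A$ [I, Theorem 8.4].

Let $\xi=e^{2\pi \mathrm i/\mu}$. For $a\in\mathbb Z_\mu^\times$ with Jacobi symbol $(a/\mu)=-1$, let $\mathcal M_a$ be the data whose $\mathfrak d$-block is

$$T_{l,l}=\xi^{al^2},\qquad S_{l,l'}=-\frac2{\sqrt\mu}\cos\frac{4\pi all'}{\mu}.$$

Up to relabelling, $\mathcal M_a$ depends only on $a$ modulo squares. In the notation of [EG], $\mathcal D^0\mathrm{Hg}_\nu=\mathcal M_{-1/2}$. This is the only $\mathcal M_a$ when $\mu$ is prime. For $\mu=85$ there is one other, $\mathcal D^{0,\{5,17\}}\mathrm{Hg}_9=\mathcal M_{-3/2}$, and its $T$-spectrum is different.

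**Theorem** ([EG, Theorem 5]).

1. For $\nu=1,3,5,7$, the set $\mathcal A(\mathbb Z_\nu)$ has exactly $1,2,4,6$ elements respectively. They are all equivalent and realise $\mathcal D^0\mathrm{Hg}_\nu$.
2. The set $\mathcal A(\mathbb Z_9)$ has exactly 12 elements. They form two classes, which define inequivalent subfactors. One realises the $T$-matrix of $\mathcal D^0\mathrm{Hg}_9$, and the other that of $\mathcal D^{0,\{5,17\}}\mathrm{Hg}_9$.
3. The set $\mathcal A(\mathbb Z_3\times\mathbb Z_3)$ is empty.

### Previous proofs

Izumi [I] found $\mathcal A(\mathbb Z_3)$ and $\mathcal A(\mathbb Z_5)$ and computed the modular data for $\mathbb Z_3$. Evans and Gannon found the candidates for $\mathbb Z_7$ and $\mathbb Z_9$ by elimination, without displaying the verification of (I3). They obtained the modular data from Izumi's half-braiding equations by floating-point computation, testing lists of 12, 14, 22 and 218 candidate twists.

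Much more general results are now known. Huang [H] and Gannon, Schopieray and Yadav [GSY] construct non-unitary solutions for all odd cyclic groups from contour integrals of double sine functions. The paper [GSY] also classifies the cyclic solutions for $\nu\le43$ and verifies their unitarity. That classification uses integrality above 2, an enumeration in characteristic 2, and lifting. They determine the modular data in general, using Galois symmetry and a Frobenius symmetry at 2.

### What is new

The statement is that of [EG]. The proof has three new steps.

* **Classification (§3).** After the known factorisation of $A$ into phases, we use only (I2). One lemma about three points on a circle treats both $\mathbb Z_7$ and $\mathbb Z_9$, and also gives unitarity.
* **Existence (§4).** We never substitute into the nondegenerate cases of (I3). Their errors satisfy linear relations which force them to vanish.
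* **Modular data (§5).** We never use the half-braiding equations. The unknown block lies in a representation of $\mathrm{SL}_2(\mathbb Z)$ so small that it must contain a specific Weil representation.

Decimal approximations of the solutions occur once, in a strict inequality with a wide margin.

The factorisation in §2 is due to Izumi in the cyclic case. The four- and six-factor forms of the equations, and the cancellation of a common point, appear in [GSY, §3]. Huang also uses matrix inversion to deduce some cubic equations from others, starting from analytic input. Recovering modular data from congruence representations is an established idea [GM, NRWW]. The small cases in §3, and the case split for $\mathbb Z_7$, parallel [I, EG].

## 2. Phase functions

Put $r=d^{-1/2}$ and $c=r^{-1}-r$. Then $c^2=\nu-2+2r^2$.

A *phase function* is a map $\gamma:K\to\mathbb C$ with
$$\gamma(0)=r,\qquad \gamma(-x)=\overline{\gamma(x)},\qquad |\gamma(x)|=1\quad(x\ne0).$$
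For $x+y+z=0$ put $J(x,y,z)=-\sqrt d\,\gamma(x)\gamma(y)\gamma(z)$. Define
$$A^\gamma_{0,0}=\frac{d-2}{d-1},\qquad A^\gamma_{g,h}=\frac{J(g,h-g,-h)}{d-1}\quad\text{otherwise}.$$

For $h\neq0$ let $\rho_h(j)=J(h,j,-h-j)$. This equals $-1$ at $j=0,-h$ and has modulus $\sqrt d$ elsewhere. Call $\gamma$ *orthogonal* if, for all $h,k\ne0$,
$$\sum_j\rho_h(j+k)\overline{\rho_h(j)}=d\sum_j\gamma(j+h)\gamma(j+k)\gamma(-j)\gamma(-j-h-k)=0.\tag{$Q_{h,k}$}$$
This equation is unchanged by swapping $h,k$ or changing their signs.

For distinct three-element multisets $P,Q$ in $K$ with equal sums, define the *defect*
$$\varepsilon(P|Q)=\sum_m\prod_{p\in P}\gamma(m-p)\prod_{q\in Q}\gamma(q-m)+c\prod_{p\in P,\,q\in Q}\gamma(q-p).$$

**Proposition 1.**

1. If $\mathcal A(K)\ne\emptyset$, then $K$ has an orthogonal phase function. If $K$ is cyclic, every $A\in\mathcal A(K)$ equals $A^\gamma$ for some orthogonal $\gamma$.
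2. If $\gamma$ is orthogonal and all its defects vanish, then $A^\gamma\in\mathcal A(K)$.

*Proof.* For $x+y+z=0$ write $A(x,y,z)=a(x,y)=A_{x,x+y}$. By (I1), this is cyclically symmetric and $\overline{A(x,y,z)}=A(-z,-y,-x)$. Given (I1) and (I2), the case $g=0$ of (I3) is equivalent to
$$a(x,y)a(x+y,z)-a(x,y+z)a(y,z)=\frac{[y+z=0]-[x+y=0]}{d-1}\tag{1}$$
for all $x,y,z\in K$. The substitution is $x=-k$, $y=h+k$, $z=l-h-k$.

*Part 1.* Taking $z=-y$ in (1) gives $|a(x,y)|=1/c$ when $x,y,x+y\ne0$. Put $\omega(x,y)=-c\,a(x,y)$ in that case, and $\omega(x,y)=1$ otherwise.

Then $\omega$ is a $U(1)$-valued 2-cocycle. The cocycle identity is trivial if one of $x,y,z$ is zero. It follows from (I1) if $x+y$ or $y+z$ is zero. Otherwise, take arguments in (1).

On an abelian group of odd order, every such cocycle is a coboundary times an alternating bicharacter $\beta$, and $\beta=1$ if the group is cyclic. Thus
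$$\omega(x,y)=\beta(x,y)\gamma(x)\gamma(y)/\gamma(x+y)$$
with $|\gamma|=1$ and $\gamma(0)=1$. Since $\omega(x,-x)=1$, we have $\gamma(-x)=\overline{\gamma(x)}$. Redefine $\gamma(0)=r$. Then $A_{g,h}=\beta(g,h)A^\gamma_{g,h}$. The factor $\beta$ comes out of the sum in (I2), so $\gamma$ is orthogonal.

*Part 2.* Condition (I1) is clear. For $h\ne0$, (I2) follows from orthogonality and $c^2=\nu-2+2r^2$. For $h=0$ it is the identity $\nu/(d-1)^2-2/(d-1)=-1/d$.

Next we check (1). If $x+y$ and $y+z$ are nonzero, both products equal $c^{-2}\gamma(x)\gamma(y)\gamma(z)\gamma(-x-y-z)$. If $y+z=0$, it reads
$$|a(x,y)|^2-a(x,0)a(y,-y)=[x+y\ne0]/(d-1),$$
which holds by the definition of $A^\gamma$. The case $x+y=0$ is symmetric.

Put $p=(0,g-k,h-l)$ and $q=(g+h,-k,-l)$. Then (I3) becomes
$$\sum_m\prod_{i=1}^3A(p_i-q_i,\,m-p_i,\,q_i-m)=A(q_1-p_3,q_3-p_2,q_2-p_1)\,A(q_1-p_2,q_2-p_3,q_3-p_1)-\frac{[p=q]}d .$$
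Since $A^\gamma(x,y,z)$ is fully symmetric, this is invariant under permuting the indices, as well as under translation. There are three cases.

* If some $p_i=q_i$, we may assume $g=0$, which is (1).
* If all $p_i\ne q_i$ and the underlying multisets $P,Q$ differ, the left side minus the right is $-c^{-3}\varepsilon(P|Q)\prod_i\gamma(p_i-q_i)=0$.
* Otherwise the $p_i$ are distinct and $q$ is a cyclic shift of $p$. After cancelling a common factor, the equation is $(\nu-3+3r^2)/c^2=(d-2)/(d-1)$, which holds. ∎

## 3. Solving the quadratic equations

**Proposition 2.** For $K=\mathbb Z_1,\mathbb Z_3,\mathbb Z_5,\mathbb Z_7,\mathbb Z_9$, the orthogonal phase functions give exactly $1,2,4,6,12$ matrices $A^\gamma$. These form $1,1,1,1,2$ equivalence classes. There is no orthogonal phase function on $\mathbb Z_3^2$.

Write $\operatorname{tr}z=z+\bar z$ and $\langle z,z'\rangle=\operatorname{tr}(\bar zz')$. In each cyclic case we describe $A^\gamma$ by parameters that are multiplicatively independent monomials in the values of $\gamma$. Their phases can therefore be prescribed freely.

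### 3.1 The small groups

The case $\mathbb Z_1$ is trivial.

For $\mathbb Z_3$ we have $\rho_1=(-1,a,-1)$ with $|a|^2=d$. The only equation is $\operatorname{tr}a=1$. Its two solutions are exchanged by the automorphism $-1$.

For $\mathbb Z_5$ we have $\rho_1=(-1,a,b,a,-1)$, and the automorphism 2 sends $(a,b)$ to $(b,\bar a)$. The three equations are
$$\operatorname{tr}(a+b)=d,\qquad \operatorname{tr}(a-a\bar b)=\operatorname{tr}(b-ab)=1.$$
Equivalently, $p=\operatorname{tr}a$ and $q=\operatorname{tr}b$ are the two roots of $X^2-dX+d-2$, and $4\operatorname{Im}a\operatorname{Im}b=p-q$. These conditions are consistent, because $d^2=5d+1$ gives $(4d-p^2)(4d-q^2)=(p-q)^2>0$ and one root lies in $(0,1)$. There are four solutions, forming one orbit.

For $\mathbb Z_3^2$ and $a\ne0$, let $\ell_a$ be the trace of the product of $\gamma$ over a nontrivial coset of $\mathbb Z_3a$. For independent $a,b$, the nine terms of $Q_{a+b,a-b}$ give $1+r(\ell_a+\ell_b)+\ell_a\ell_b=0$. Thus
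$$(\ell_a+r)(\ell_b+r)=r^2-1<0 .$$
Three real numbers cannot have all their pairwise products negative, so there is no solution.

### 3.2 Three points on a circle

In the rest of §3, $g$ and $h$ are complex numbers and indices $i$ lie in $\mathbb Z_3$.

**Lemma 3.** Let $g,t,u,v\in\mathbb C$ with $|g|^2=d$ and $|t|^2<9d$. Put
$$Z=t^2-3g\bar t,\quad M=9d-|t|^2,\quad V=u^2+uv+v^2,\quad N=|u|^2+|v|^2+|u+v|^2 .$$
Consider triples $(y_i)$ with $|y_i|^2=d$, sum $t$ and product $dg$, such that $\langle u,y_{i+1}\rangle-\langle v,y_i\rangle$ is independent of $i$.

If such a triple exists, then $NZ+MV=0$. Conversely, suppose $NZ+MV=0$ and $u,v$ are independent over $\mathbb R$. Then there is exactly one such triple up to cyclic shift, and its points are not collinear.

*Proof.* The $y_i$ must be the roots of
$$Y^3-tY^2+g\bar tY-dg.\tag{2}$$
The roots of (2) are permuted by $y\mapsto d/\bar y$. Put $e_i=y_i-t/3$ and $e_i^*=d/y_i-\bar t/3$. Both triples have sum zero, and
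$$\sum e_i^2=\tfrac23Z,\qquad\sum e_i^{*2}=\tfrac23\bar Z,\qquad \sum e_ie_i^*=\tfrac13M.$$
If the roots lie on the circle, then $e_i^*=\bar e_i$, and expansion gives
$$3\sum_i\big(\langle u,e_{i+1}\rangle-\langle v,e_i\rangle\big)(ue_{i+1}-ve_i)=NZ+MV .$$
This proves the first claim.

For the converse put $\ell_i(a)=\bar ae_i+ae_i^*$. The hypothesis gives
$$\sum_i\ell_i(a)^2=\tfrac23\big(\langle a^2,Z\rangle+M|a|^2\big)=\frac{4M}{3N}\sum_{z\in\{u,v,u+v\}}(\operatorname{Im}\bar az)^2 .$$
This is positive for $a\ne0$ and takes the same value at $a=u,v,u+v$.

Suppose a root lies off the circle, say $y_2=d/\bar y_1$ and $|y_0|^2=d$. Then $\ell_0$ is real and $\ell_2=\bar\ell_1$. Choose $a\ne0$ with $\ell_0(a)=0$. Now $\ell_1(a)$ is imaginary, so $\sum\ell_i(a)^2\le0$, a contradiction.

So the roots lie on the circle and $\ell_i(a)=\langle a,e_i\rangle$. Positivity shows that they are not collinear. The real zero-sum triples $\ell(u)$ and $\ell(v)$ have equal length and meet at $120^\circ$. Hence $\ell(v)$ is one of the two nontrivial cyclic shifts of $\ell(u)$. Exactly one cyclic order of the roots gives the required shift. ∎

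In the next two subsections $t=\sum y_i$, $s=\operatorname{tr}t$, $n=|t|^2$ and $x=\operatorname{tr}g$.

### 3.3 The group $\mathbb Z_7$

Put $y_i=J(2^i,2^i,-2^{i+1})$ and $g=J(1,2,4)=y_0y_1y_2/d$. Then
$$\rho_1=(-1,y_0,g,\bar y_2,g,y_0,-1),$$
and the automorphism 2 shifts $i$. The equations $Q_{1,3}$, $Q_{1,1}$ and their shifts are
$$\langle g,y_{i+1}\rangle-\operatorname{tr}y_i=x-d,\qquad 1-\operatorname{tr}y_{i+1}+\langle g,y_{i+1}\rangle+\operatorname{tr}(gy_i)=0 .$$
We have $\operatorname{tr}(gy_i)=x\operatorname{tr}y_i-\langle g,y_i\rangle$. So, given the first family, the second says
$$(x+2)\operatorname{tr}y_i=s-1.$$

Suppose $x\ne-2$. Then $\operatorname{tr}y_i=p$ and $\langle g,y_i\rangle$ are independent of $i$. If the $y_i$ were not all equal, $g$ would be real. But they would be $y,y,\bar y$ in some order with $y$ non-real, giving $g=y$. So they are all equal, and
$$x=p^2-p-d,\qquad dx=p^3-3dp,\qquad p(1-x)=1 .$$
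Eliminating $x$ and $p^3$ gives $p^2+p=d+1$. Then $x=1-2p$ and $2p^2=1$, which contradicts $p^2+p>8$.

Hence $x=-2$, $s=1$ and $\langle g,t\rangle=-5-3d$. That is,
$$g=j-1,\qquad j^2=1-d,\qquad 2t=1+(3-d)j .$$
Apply Lemma 3 with $(u,v)=(g,1)$. Using $d^2=7d+1$, we find
$$N=2d,\quad V=2-d-j,\quad M=5d+2,\quad 2Z=d+20+(2d-9)j .$$
Thus $NZ+MV=0$. Two choices of $j$ and three shifts give six solutions, forming one orbit.

### 3.4 The group $\mathbb Z_9$

Put $y_i=J(3,4^i,-3-4^i)$, $g=J(3,3,3)=y_0y_1y_2/d$ and $w=\gamma(1)\gamma(4)\gamma(7)\gamma(6)$. Then
$$\rho_1=(-1,wy_0,\bar y_2,y_0,wy_1,y_0,\bar y_2,wy_0,-1),\qquad \rho_3=(-1,y_0,y_1,g,y_1,y_0,-1,y_2,y_2).$$
The automorphism 4 shifts $i$ and fixes $w$. Put $h=g+1$ and note that $y_{i+1}y_{i+2}=g\bar y_i$. The equations $Q_{1,1},Q_{1,2},Q_{1,3},Q_{3,3}$ and their shifts are

$$1+\langle g+wg,y_{i+1}\rangle+\operatorname{tr}\big(w(y_{i+1}\bar y_i-y_i)\big)=0,\tag{3}$$
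$$\operatorname{tr}y_i-\langle wg-\bar w,y_{i+1}\rangle=d(1+\operatorname{tr}w),\tag{4}$$
$$\langle h+y_i,y_{i+1}\rangle=s-d,\tag{5}$$
$$n=3d-1+x.\tag{6}$$

Since $\langle y_i,y_{i+1}\rangle=n-d-\langle t,y_{i+2}\rangle$, the family (5) is equivalent to
$$\langle t,y_{i+1}\rangle-\langle h,y_i\rangle=n-s.\tag{7}$$
Summing (7) gives $k:=\langle g,t\rangle=2s-n$.

**Necessary conditions.** By (6), $0<n<9d$. Apply Lemma 3 with $(u,v)=(t,h)$, and put $\Delta=|h\bar t-t\bar h|$. We have the identities
$$|Z|^2=\langle t^2,Z\rangle+nM,\qquad \Delta^2=nN-\langle t^2,V\rangle .$$
They show that $NZ+MV=0$ implies $Z\bar V+\Delta^2=0$, and conversely when $\Delta\ne0$. Expanding gives $Z\bar V+\Delta^2=\bar tF$, where
$$F=\bar ht^2-3g\bar t^2+(n+2|h|^2)t-(3g\bar h+h^2)\bar t-3g\bar h^2 .$$
Put $W=\langle g,t^2\rangle=sk-nx$. Using $g^2=xg-d$ and (6), we get
$$\operatorname{tr}F=s^2-2n-2W+(3n-6d+3)s-(5+x)k-3(d+1)x-12d,$$
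$$\langle g,F\rangle=(1+x)W-4d(s^2-2n)+(3n-2d+5)k-(3d+1)xs-5ds-3d(x^2+2x+2-2d).$$
The Gram determinant of $1,g,t$ vanishes, which says $xW=k^2+ds^2-4dn$. Substitute this, the values of $k$ and $n$, and $d^2=9d+1$. With $q(s)=s^2+(4-d)s+1-d$, the result is
$$\begin{aligned}\operatorname{tr}F&=3(x+s-1)(x+2d)-3q(s),\\ \langle g,F\rangle-(d-1)\operatorname{tr}F&=3(x+s-1)(s-2dx+5d-3d^2).\end{aligned}\tag{8}$$
The last factor is negative, since $|s|\le6\sqrt d$ and $|x|\le2\sqrt d$. Hence
$$x=1-s,\qquad n=3d-s,\qquad q(s)=0.$$

**Solving (5) and (6).** Let $s$ be either root of $q$. Put $b=1/d$ and $\eta=(s-3)/(d-1)$. Then
$$d=9+b,\qquad b^2=1-9b,\qquad \eta^2=b(2-\eta).$$
In particular $\eta$ is real and $0<|\eta|<1$. Put $n=3d-s$ and $g_0=(b-2)s/3$. These three rules give the table
$$\begin{aligned}
s&=3+(8+b)\eta,& \eta s&=2-2b+(2+b)\eta,\\
n&=(8+b)(3-\eta),& \eta n&=2b-2+(25+2b)\eta,\\
g_0&=b-2-(5+b)\eta,& \eta g_0&=8b-2-(1+3b)\eta,\\
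s^2&=(1+b+2\eta)n,& g_0s&=-14-7b-(26+b)\eta .
\end{aligned}$$
Let $t$ be a root of $t^2-st+n$. It is non-real because $s^2<4n$. Put $g=g_0+\eta t$ and $h_0=1+g_0$. The table gives
$$\operatorname{tr}g=1-s,\quad \langle g,t\rangle=2s-n,\quad |g|^2=d,\quad (b+\eta)h_0=-(1+\eta+\eta^2).$$
The first two equations determine $g$, so this is the only possible choice. The last shows $h_0\ne0$, so $t$ and $h=h_0+\eta t$ are independent.

As $g$ is non-real, (8) gives $F=0$. Lemma 3 now gives exactly one triple $(y_i)$, up to shift, satisfying (5) and (6).

**Solving (4).** The $y_i$ are not collinear, so (4) determines $wg-\bar w$. This determines $w$, because $|g|\ne1$. We show that $w=t/\bar t=st/n-1$ works. The table gives
$$1+\operatorname{tr}w=b+2\eta,\qquad wg-\bar w=\eta-(b+\eta)t.$$
Put $e_i=y_i-t/3$. By (7), $\langle h,e_i\rangle=\langle t,e_{i+1}\rangle$, and so $\langle t,e_i\rangle=-\langle t+h,e_{i+1}\rangle$. Therefore
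$$h_0\operatorname{tr}e_i=\langle h-\eta t,e_i\rangle=\langle t+\eta t+\eta h,e_{i+1}\rangle=h_0\langle wg-\bar w,e_{i+1}\rangle .$$
Thus the left side of (4) is independent of $i$. Its sum over $i$ is $s-\eta s+2(b+\eta)n=3d(b+2\eta)$, as required.

**Checking (3).** Put $C=\sum y_{i+1}\bar y_i$, so that $\operatorname{tr}C=n-3d=-s$. Define $\kappa\in\mathbb R$ by $C-\bar C=\kappa(t-\bar t)$. Multiplying (7) by $y_{i+2}$ and summing gives
$$(\bar t-\bar h)g\bar t+tC-h\bar C=(n-s)t.$$
Its imaginary part says $3\kappa=s-3\eta s+n+\eta n+2g_0s-3g_0$. Hence $\kappa=-1-2b-6\eta$.

By (4) and (5), the left side of (3) equals
$$R_i=\operatorname{tr}\big((w-1)(y_{i+1}\bar y_i+y_{i+1}-y_i)\big)-L,\qquad L=2d-1-s+d\operatorname{tr}w .$$
Put $\lambda=2-\operatorname{tr}w$. The table gives $L=6+b+(10+b)\eta=\lambda(1-g_0)$. Summing, and using $y_{i+1}y_{i+2}=g\bar y_i$, we obtain
$$\sum R_i=\lambda\big(\tfrac12s(1-\kappa)-3(1-g_0)\big),\qquad \sum R_iy_{i+2}=\lambda\bar t\,\big(\kappa+(2d-1+g_0)w-g\bar t\big).$$
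Both vanish by the table. For the second, insert $w=st/n-1$ and $g\bar t=g_0s+\eta n-g_0t$. The $R_i$ are real and the $y_i$ are not collinear, so every $R_i$ is zero.

For each root $s$, two choices of $t$ and three shifts give six solutions, forming one orbit. Automorphisms preserve $s$, so there are two orbits. This proves Proposition 2. ∎

## 4. The quadratic equations imply the cubic ones

**Proposition 4.** For odd $\nu\le9$, every defect of an orthogonal phase function on $\mathbb Z_\nu$ vanishes.

Defects are invariant under translation. Swapping $P$ and $Q$ conjugates the defect, and so does negating both. In particular,
$$\varepsilon(P|Q)=\varepsilon(a-Q\,|\,a-P)\qquad(a\in K).\tag{9}$$
Multiplying $P,Q$ by a unit replaces $\gamma$ by another orthogonal phase function. We may therefore work up to affine maps and swapping, provided we treat all $\gamma$ at once. We write multisets as strings.

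Given $p_1,p_2,q_1,q_2$, put
$$f(m)=\gamma(m-p_1)\gamma(m-p_2)\gamma(q_1-m)\gamma(q_2-m).$$

*If $P$ and $Q$ share a point, the defect vanishes.* Let $P=p_1p_2z$ and $Q=q_1q_2z$. The pairs $p_1p_2$ and $q_1q_2$ are distinct with equal sums, hence disjoint. Orthogonality gives $\sum f(m)=0$. Since $|\gamma(m-z)|^2=1-cr[m=z]$, the sum in $\varepsilon(P|Q)$ equals $-crf(z)$. The product term equals $crf(z)$.

### 4.1 A maximum principle

Let $p_1p_2$ and $q_1q_2$ be disjoint. Put $\tau=q_1+q_2$, and suppose $h=p_1+p_2-\tau\ne0$. The *pencil* $p_1p_2|q_1q_2$ consists of the defects
$$\varepsilon_p=\varepsilon(p_1,p_2,p\,|\,q_1,q_2,p+h),\qquad p\in K.$$
By the previous paragraph, $\varepsilon_p=0$ for $p\in\{q_1,q_2,p_1-h,p_2-h\}$.

**Lemma 5.** There is $\theta$ with $|\theta|=1$ such that, for all $z\in K$,
$$\sum_p\rho_h(p-z)\,\varepsilon_p=(d-1)\,\theta\,\overline{\varepsilon_{\tau-z}} .\tag{10}$$
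Consequently,
$$c\max_p|\varepsilon_p|\le\sum_p|\varepsilon_p| .\tag{11}$$

*Proof.* Let $U_{p,m}=\gamma(m-p)\gamma(p+h-m)$. Orthogonality says $U^*U=c^2I$. For any function $\phi$ put $\phi^\flat(p)=\overline{\phi(\tau-p)}$. Since $U_{p,m}=U_{\tau-m,\tau-p}$, we have $U^*\phi^\flat=(U\phi)^\flat$.

The definition of the defect reads $\varepsilon=Uf+c\alpha f^\flat$, where $\alpha=\gamma(h)\prod_{i,j}\gamma(q_j-p_i)$ has modulus 1. Hence
$$U^*\varepsilon=c^2f+c\alpha(Uf)^\flat=c\alpha\,\varepsilon^\flat .$$
Multiplying by $-\sqrt d\,\gamma(h)$ gives (10). The bound $|U_{p,m}|\le1$ gives (11). ∎

We have $c>1$ for $\nu\ge3$ and $c>2$ for $\nu\ge7$. So **a pencil vanishes as soon as all but one of its members do, or all but two when $\nu\ge7$.**

It follows that we need only treat disjoint pairs $P|Q$ involving at least five distinct points. Assume that these vanish. The remaining pairs fall in three steps.

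1. Consider $xxx'|yyy'$ with four distinct points. The pencil $xx'|yy'$ has at most one other unknown member, namely $xx'x'|yy'y'$. This occurs only if $h=y-x=y'-x'$. Then $3h=0$, so $\nu=9$ and two unknowns are allowed.
2. Consider $xxx|Q$, where $Q$ contains two distinct points $y,y'$. This is now the only unknown member of $xx|yy'$.
3. Finally, $xxx|yyy$ is the only unknown member of $xx|yy$.

For $\nu\le5$ there are no pairs with five distinct points. Indeed, in $\mathbb Z_5$ one side would be $xxy$ and the other the complement of $\{x,y\}$. Equality of sums would then force $x=y$.

### 4.2 The group $\mathbb Z_7$

The pairs to treat are $001|456$ and $124|356$. They are equivalent to the members $\varepsilon_1$ and $\varepsilon_5$ of the pencil $01|34$. By (9), its unknown members are $\varepsilon_1=\varepsilon_2$ and $\varepsilon_5$. Taking absolute values in (10) at $z=2$ and $z=6$ gives
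$$(d-1-\sqrt d)\,|\varepsilon_5|\le2|\varepsilon_1|,\qquad (d-1-2\sqrt d)\,|\varepsilon_1|\le|\varepsilon_5| .$$
The coefficients on the left exceed $3$ and $3/4$ respectively. Hence both defects vanish.

### 4.3 The group $\mathbb Z_9$

Normalise $P$ to $012$, $013$, $036$, $001$ or $003$. Listing the three-element sets $Q$ disjoint from $P$ with the same sum gives
$$012\,|\,345,\,678;\qquad 013\,|\,247,\,256;\qquad 001\,|\,235,\,478,\,568;\qquad 003\,|\,147,\,156,\,246,\,678 .$$
There are none for $036$. The two pairs with $P=012$ are equivalent by a translation and a swap. The two with $P=013$ are equivalent by $x\mapsto4x+2$ and a swap. The last three with $P=003$ are permuted by multiplication by 4.

Five pencils dispose of the remaining seven types. The rows $\rho_1,\rho_3$ are those of §3.4.

**The pencil $01|34$.** Here $h=3$ and $\tau=7$. Let $E_i$ be the defect of $4^i\cdot(012|345)$. The unknown members are $\varepsilon_0=\varepsilon_1$, $\varepsilon_2=\varepsilon_8=E_0$ and $\varepsilon_5=E_1$. At $z=0$ and $z=1$, (10) reads
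$$(y_0-1)\varepsilon_0+(t-y_0)E_0+y_0E_1=0,\qquad (y_2-1)\varepsilon_0+(t-y_1)E_0+y_1E_1=0 .$$
Eliminating $\varepsilon_0$ and shifting indices gives $u_iE_i+v_iE_{i+1}=0$, where
$$v_i=(y_{i+2}-1)y_i-(y_i-1)y_{i+1},\qquad u_i=t(y_{i+2}-y_i)-v_i .$$
So all $E_i$ vanish if $\prod|u_i|\ne\prod|v_i|$. It suffices to check one solution in each orbit. The table lists the roots of (2) to three decimals, ordered by (7). The moduli are correct to within $0.2$.

| $s$ | $y_0,\ y_1,\ y_2$ | moduli of $u_i$ | moduli of $v_i$ |
|---|---|---|---|
| $6.381$ | $-1.982-2.276\mathrm i,\ \ 2.305-1.948\mathrm i,\ \ 2.867+0.943\mathrm i$ | $16.3,\ 8.4,\ 20.6$ | $11.8,\ 17.6,\ 7.3$ |
| $-1.271$ | $2.591+1.548\mathrm i,\ \ -0.305+3.003\mathrm i,\ \ -2.921+0.759\mathrm i$ | $24.6,\ 12.7,\ 32.1$ | $10.4,\ 15.6,\ 14.1$ |

In both rows $\prod|u_i|>\frac32\prod|v_i|$. This settles $012|345$.

**The pencil $02|46$.** Here $h=\tau=1$. The member $\varepsilon_7$ has type $012|345$. The unknown members are $\varepsilon_0=\varepsilon_5$, of type $001|235$, and $\varepsilon_2=\varepsilon_3$, of type $001|478$.

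At $z=3$, (10) gives $\varepsilon_2=\bar y_2\varepsilon_0$. Then (11) gives $c|\varepsilon_2|\le(2+2r)|\varepsilon_2|$. But $c>2+2r$, since $d>9$. So the pencil vanishes.

**The pencil $01|27$.** Here $h=1$ and $\tau=0$. The members $\varepsilon_5,\varepsilon_6$ have types $012|345$ and $001|235$, so only $\varepsilon_1,\varepsilon_3,\varepsilon_4$ are unknown.

At $z=4$, (10) gives $\bar y_2\varepsilon_1=\varepsilon_3+\varepsilon_4$. Again $\sum|\varepsilon_p|\le(2+2r)\max|\varepsilon_p|$, so the pencil vanishes. This settles $013|247$, and hence all pairs with six points.

**The pencil $01|25$.** Only $011|245$ and $018|225$ are still unknown, so both vanish. They have types $001|568$ and $003|678$.

**The pencil $03|47$.** Here $h=1$ and $\tau=2$. Only $\varepsilon_0,\varepsilon_3,\varepsilon_6$ are unknown, and $\varepsilon_0=\varepsilon(003|147)$. By (10) at $z=0,3,6$, they are annihilated by the circulant matrix with first row $(-1,y_0,\bar y_2)$.

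Its eigenvalues are $-1+\omega y_0+\overline{\omega y_2}$ with $\omega^3=1$. Two complex numbers of equal modulus and sum 1 are conjugate. A zero eigenvalue would therefore force $y_0=y_2$, contrary to Lemma 3. So this pencil vanishes too.

This proves Proposition 4. ∎

Propositions 1, 2 and 4 give all the counting and equivalence statements of the Theorem, including part 3.

## 5. The modular data

We use three published facts.

**(a) The known entries** ([I, Theorem 8.4]). We have $T_{0,0}=T_{\mathfrak b,\mathfrak b}=1$. In the columns $\mathfrak a_i,\mathfrak c_{h,j}$ of $S$, the rows $0$ and $\mathfrak b$ agree and the rows $\mathfrak d_l$ vanish. Moreover,
$$S_{0,\mathfrak b}-S_{0,0}=S_{0,\mathfrak b}-S_{\mathfrak b,\mathfrak b}=S_{0,\mathfrak d_l}=-S_{\mathfrak b,\mathfrak d_l}=\mu^{-1/2}.$$

**(b) The congruence property** ([NS], [DLN, Theorem II]). For the double of a spherical fusion category, $S$ and $T$ define a representation of $\mathrm{SL}_2(\mathbb Z/N)$ over $\mathbb Q(\zeta_N)$, for some $N$. If $\sigma_\ell$ sends $\zeta_N$ to $\zeta_N^\ell$, then $S^{-1}\sigma_\ell(S)$ represents $\operatorname{diag}(\ell^{-1},\ell)$. We may assume $\mu\mid N$.

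**(c) Small representations** ([NW]). Let $p\ge5$ be prime. Suppose a nontrivial irreducible representation of $\mathrm{SL}_2(\mathbb Z/p^k)$ has dimension less than $p$ and a nonzero $T$-fixed vector. Then it is one of the two even Weil representations of $\mathrm{SL}_2(\mathbb F_p)$, of dimension $(p+1)/2$.

**Proposition 6.** Let $A\in\mathcal A(\mathbb Z_\nu)$. If $\mu$ is prime, the modular data of $A$ are $\mathcal D^0\mathrm{Hg}_\nu$. If $\mu$ is a product of two distinct primes, the $T$-matrix of $A$ is that of some $\mathcal M_a$.

*Proof.* Every prime dividing $\mu=\nu^2+4$ is $1$ modulo $4$.

Put $v=(\mathfrak b-\mathbf 0)/\sqrt2$, where $\mathbf 0$ is the basis vector of the unit object. By (a), the space $V$ spanned by $v$ and the $\mathfrak d_l$ is invariant. It has dimension $(\mu+1)/2$, and
$$Tv=v,\qquad Sv=-\mu^{-1/2}\Big(v+\sqrt2\sum_l\mathfrak d_l\Big).\tag{12}$$
The vector $\sqrt\mu\,S(\mathfrak b-\mathbf 0)$ is rational. By (b), $\operatorname{diag}(\ell^{-1},\ell)$ therefore multiplies $v$ by $\sigma_\ell(\sqrt\mu)/\sqrt\mu=(\ell/\mu)$.

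Decompose $V$ orthogonally into irreducibles. Let $W$ be a summand in which $v$ has a nonzero component, and write $W=\bigotimes_{p\mid N}W_p$. Each $W_p$ has a $T$-fixed vector. For $p\mid\mu$, the action of the diagonal matrices shows that $W_p$ is nontrivial. Since $\mu$ has at most two prime factors, (c) gives
$$\dim W\ge\prod_{p\mid\mu}\frac{p+1}2>\frac12\dim V .$$
This has three consequences.

* There is only one such summand, so $v\in W$.
* For $p\nmid\mu$, the factor $W_p$ has dimension 1. It is trivial because $T$ acts trivially on it.
* For $p\mid\mu$, we have $\dim W_p<p$, since otherwise $\dim W>\dim V$. So $W_p$ is an even Weil representation.

Thus, for some $a\in\mathbb Z_\mu^\times$, we can identify $W$ unitarily with the functions of $x^2$ inside the Weil representation on $\mathbb C[\mathbb Z_\mu]$:
$$T\delta_x=\xi^{ax^2}\delta_x,\qquad S\delta_x=(a/\mu)\,\mu^{-1/2}\sum_y\xi^{-2axy}\delta_y .$$
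The $T$-fixed line is spanned by $\delta_0$, so we may take $v=\delta_0$. Comparing with (12) gives
$$(a/\mu)=-1,\qquad \sqrt2\sum_l\mathfrak d_l=\sum_{x\ne0}\delta_x .$$
Project onto the $\omega$-eigenspace of $T$ and take squared norms:
$$2\,\#\{l:T_{\mathfrak d_l,\mathfrak d_l}=\omega\}=\#\{x\ne0:\xi^{ax^2}=\omega\}.$$
So $T$ is the $T$-matrix of $\mathcal M_a$.

If $\mu$ is prime, then $W=V$. The same projections give $\mathfrak d_l=(\delta_l+\delta_{-l})/\sqrt2$ after relabelling. Hence $S$ is also that of $\mathcal M_a=\mathcal D^0\mathrm{Hg}_\nu$. ∎

**End of the proof of the Theorem.** For $\nu=1,3,5,7$, the numbers $\mu=5,13,29,53$ are prime. This proves part 1.

For $\nu=9$, each $A\in\mathcal A(\mathbb Z_9)$ has one of the two $T$-matrices in part 2. It remains to show that both occur.

Choose an automorphism $\sigma$ of $\mathbb C$ with $\sigma(\xi)=\xi^3$. It fixes $d$, since $(3/85)=1$. The conjugate $-1/d$ of $d$ is negative, so $\sqrt d$ is not cyclotomic. We may therefore also require $\sigma(\sqrt d)=\sqrt d$.

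By §3.4, $\sigma$ permutes the four pairs $(g,t)$ and respects $\bar t=s-t$. So it permutes the four cubics (2), whose roots all have modulus $\sqrt d$. Also $\sigma(w)=\sigma(t)/\overline{\sigma(t)}$ has modulus 1. Hence $\sigma(A)$ is Hermitian. For Hermitian matrices, (I1)–(I3) are polynomial equations over $\mathbb Q(d)$, so $\sigma(A)\in\mathcal A(\mathbb Z_9)$.

In Izumi's construction, the structure constants of the fusion category are universal polynomials in $d^{\pm1/2}$ and the entries of $A$. The category of $\sigma(A)$ is therefore the $\sigma$-conjugate of that of $A$. In particular, the twists of its objects $\mathfrak d_l$ are the cubes of those for $A$.

So $A$ and $\sigma(A)$ realise the two different $T$-matrices, one for each class. The $T$-spectrum of the double is an invariant of the subfactor, so the two subfactors are inequivalent. ∎
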